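\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solvability of the parabolic Anderson model]{A short proof of necessary and sufficient conditions to solve the parabolic Anderson model with fractional Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

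\begin{abstract}
We consider the equation $\partial_tu=\frac12\Delta u+u\dot W$ on $\RR^d$, where $W$ is a fractional Brownian sheet with Hurst parameters $H_0\in[\frac12,1)$ in time and $H_1,\dots,H_d\in(0,1)$ in space. Liu, Hu and Wang gave four conditions for every chaos of the solution candidate to be square integrable, and proved convergence of the chaos expansion on part of this range when $d=1$. We obtain both results from one elementary estimate. The proof also corrects their criterion: the first three conditions are necessary and sufficient, and the fourth is not necessary. The estimate has the exact factorial order, so it decides solvability in every dimension. When $d=1$ the equation is solvable if and only if $2H_0+H_1>5/4$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the parabolic Anderson model
\begin{equation}\label{PAM}
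\frac{\partial u}{\partial t}=\frac12\Delta u+u\dot W\quad\text{on }(0,\infty)\times\RR^d,\qquad u(0,\cdot)\equiv1 .
\end{equation}
The noise $\dot W$ is the mixed derivative of a fractional Brownian sheet whose Hurst parameters satisfy
\[
H_0\in[1/2,1),\qquad H_1,\dots,H_d\in(0,1),
\]
and the product is taken in the It\^o--Skorohod sense. Iterating the mild form of \eqref{PAM} gives the formal It\^o--Wiener chaos expansion
\begin{equation}\label{series}
u(t,x)=1+\sum_{n\ge1}u_n(t,x).
\end{equation}
A square integrable solution must equal this series, and the series is a solution if it converges in $L^2(\Omega)$ for all $(t,x)$; see \cite{CH,HN}. In that case we call \eqref{PAM} \emph{solvable}. Since the terms are orthogonal, there are two questions, both taken up by Liu, Hu and Wang \cite{LHW}.
\begin{enumerate}
\item[(Q1)] For which Hurst parameters is $\EE[u_n(t,x)^2]$ finite for every $n$?
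\item[(Q2)] For which Hurst parameters is $\sum_n\EE[u_n(t,x)^2]$ finite?
\end{enumerate}

\subsection{Main results}
As in \cite{LHW}, let $d_*$ be the number of spatial Hurst parameters below $3/4$, let $H_*$ be their sum, and put $|H|=H_1+\dots+H_d$. Only two combinations of the spatial parameters will matter:
\begin{equation}\label{ab}
a:=d-|H|=\sum_{k=1}^d(1-H_k),\qquad
b:=\frac34d_*-H_*=\sum_{k=1}^d\Big(\frac34-H_k\Big)_+ .
\end{equation}
The first theorem answers (Q1).

\begin{theorem}\label{T1}
Let $t>0$ and $x\in\RR^d$. Then $\EE[u_n(t,x)^2]<\infty$ for all $n\ge1$ if and only if
\begin{subequations}\label{cond}
\begin{align}
H_*&>\tfrac34d_*-1, &&\text{that is, } b<1,\label{ca}\\
|H|+2H_0&>d, &&\text{that is, } a<2H_0,\label{cb}\\
H_*+2H_0&>\tfrac34d_*+\tfrac12, &&\text{that is, } b<2H_0-\tfrac12.\label{cc}
\end{align}
\end{subequations}
Under these conditions there is a constant $C$, depending only on the Hurst parameters, such that
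\begin{equation}\label{upper}
\EE[u_n(t,x)^2]\le C^n\,(n!)^{a-1}\,t^{n(2H_0-a)},\qquad n\ge1 .
\end{equation}
\end{theorem}

This is the main theorem of \cite[Theorem 1.1]{LHW}, with one change. The criterion there includes a fourth condition,
\begin{equation}\label{cd}
|H|+2H_*+4H_0>d+\tfrac32d_*,\qquad\text{that is, } a+2b<4H_0 .
\end{equation}
Theorem \ref{T1} contains the sufficiency part of that result and the necessity of its first three conditions. Its remaining assertion, that \eqref{cd} is necessary, is false.

\begin{example}\label{Ex}
Let $d=2$, $H_0=3/4$ and $H_1=H_2=3/10$. Then $a=7/5$ and $b=9/10$. Conditions \eqref{cond} hold, so every chaos is square integrable. However, $a+2b=16/5>3=4H_0$.
\end{example}

Remark \ref{R:gap} identifies the step in \cite{LHW} that causes the discrepancy. The two criteria agree when $d=1$ or $H_0=1/2$, because \eqref{cond} then implies \eqref{cd}.

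The power of $n!$ in \eqref{upper} is optimal (Lemma \ref{L:lower}), and this answers (Q2).

\begin{theorem}\label{T2}
The series \eqref{series} converges in $L^2(\Omega)$ for all $(t,x)$ if and only if
\begin{equation}\label{solv}
|H|>d-1\qquad\text{and}\qquad H_*+2H_0>\tfrac34d_*+\tfrac12 .
\end{equation}
If $|H|=d-1$ and \eqref{cond} holds, it converges for small $t$ and diverges for large $t$. In all other cases $\sum_n\EE[u_n(t,x)^2]=\infty$ for every $t>0$.
\end{theorem}

\begin{corollary}\label{C1}
For $d=1$, equation \eqref{PAM} is solvable if and only if $2H_0+H_1>5/4$.
\end{corollary}

The second main result of \cite{LHW}, Theorem 1.7 there, asserts convergence for $d=1$ and $H_0>1/2$ on two regions. One is $\frac1{20}<H_1<\frac14$, $2H_0+H_1>\frac54$. The other is $H_1<\frac1{20}$, $4H_0+12H_1>3$, on which $2H_0+H_1>\frac32-5H_1>\frac54$. Corollary \ref{C1} covers both regions, and it proves the conjecture made in \cite[Section 1.2]{LHW}.

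\subsection{Comparison with existing results}
When all spatial parameters exceed $1/2$, the condition $|H|>d-1$ is known to imply solvability \cite{HHNT}. X.~Chen \cite{Chen} allowed rough spatial parameters; for $d=1$ and $H_1<1/2$ his sufficient condition is $H_0+H_1>3/4$. Z.-Q.~Chen and Hu \cite{CH} showed that $2H_0+H_1>5/4$ is necessary. For $d\ge2$ they state that $|H|>d-1$ is sufficient, but the second inequality of \eqref{solv} has to be added, as \cite{LHW} points out for $H_0=1/2$. Condition \eqref{cb} is the criterion for additive noise \cite{HLT}. The closest work to ours is \cite{LHW}. Its restricted one-dimensional criterion is still the one quoted in the recent paper \cite{WXZ}, and we know of no later proof of its theorems.

In \cite{LHW} the time variables are integrated out one or two pairs at a time. This uses the Hardy--Littlewood--Sobolev inequality together with either the H\"older--Young--Brascamp--Lieb inequality and an analysis of its rank conditions, or a series of estimates for two-variable singular integrals. The resulting bound grows like $n!$, so convergence requires a separate interpolation argument with three parameters.

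We use none of these tools. The $n$-th root of $\EE[u_n^2]$ is subadditive in the time covariance when $n$ is even (Lemma \ref{L:mink}). It therefore suffices to treat a noise that is constant in time on each cell of a grid and independent between cells. For such a noise the time integrals are Dirichlet integrals and the permutations can be counted exactly (Proposition \ref{P:grid}). This single computation gives both finiteness and summability.

Several ingredients are borrowed. The representation of moments by two independent Brownian motions is due to Hu and Nualart \cite{HN}; see also \cite{HHNT}. Splitting the covariance inside this representation is a familiar step in work on moment asymptotics, notably that of X.~Chen; see \cite{Chen,WXZ}. Lemma \ref{L:space} is essentially the spatial estimate of \cite[Section 3]{LHW}, which builds on \cite{CH}. We give it a shorter proof by the standard separation of even and odd indices. The use of two shifted grids is common in harmonic analysis. For necessity we test the first two chaoses, as in \cite{CH,LHW}.

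\subsection{Structure of the paper}
Section \ref{S2} writes $\EE[u_n^2]$ as an integral and proves its subadditivity. The frequency variables are integrated in Section \ref{S3}. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}. The appendix records two calculus facts.

\section{Preliminaries}\label{S2}

The letters $c,C$ stand for positive constants that depend only on the Hurst parameters and on auxiliary exponents fixed along the way. In particular they never depend on $n$, or on the grid parameter $m$ of Section \ref{S4}.

Let $\gamma_0(r)=H_0(2H_0-1)|r|^{2H_0-2}$ if $H_0>1/2$, and let $\gamma_0$ be the Dirac mass at $0$ if $H_0=1/2$. On $\RR^d$ let
\[
\mu(d\xi)=\prod_{k=1}^d|\xi_k|^{1-2H_k}\,d\xi,\qquad\text{so that}\quad \mu(\lambda E)=\lambda^{2a}\mu(E)\quad(\lambda>0).
\]
With the normalization of \cite{LHW}, $W$ is the isonormal process over the Hilbert space $\HH$ with scalar product
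\[
\langle\varphi,\psi\rangle_\HH=\int_{\RR_+^2}\int_{\RR^d}\hat\varphi(s,\xi)\,\overline{\hat\psi(r,\xi)}\,\gamma_0(s-r)\,\mu(d\xi)\,ds\,dr,
\]
where the hat is the Fourier transform in space. The term $u_n(t,x)$ is the multiple integral $I_n(\tilde f_n)$. Here $\tilde f_n$ is the symmetrization of
\[
G_{t-s_n}(x-x_n)\cdots G_{s_2-s_1}(x_2-x_1)\,\1_{\{0<s_1<\dots<s_n<t\}},
\]
and $G$ is the heat kernel of $\frac12\Delta$.

Let $B$ be a standard Brownian motion in $\RR^d$, and write $\bE$ for expectation over auxiliary random variables such as $B$. For $s\in(0,1)^n$ and $\xi\in(\RR^d)^n$ set
\[
F(s,\xi)=\bE\exp\Big(\iota\sum_{i=1}^n\xi_i\cdot B_{1-s_i}\Big)>0,\qquad \iota=\sqrt{-1}.
\]
This function is invariant under simultaneous permutations of $s$ and $\xi$. On the simplex $\bT=\{0<s_1<\dots<s_n<1\}$, with $s_{n+1}=1$, it equals
\begin{equation}\label{F}
F(s,\xi)=\prod_{i=1}^ne^{-\frac12w_i|\eta_i|^2},\qquad w_i=s_{i+1}-s_i,\quad \eta_i=\xi_1+\dots+\xi_i .
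\end{equation}
For $t=1$ the Fourier transform of $n!\tilde f_n$ is thus $e^{-\iota x\cdot\eta_n}F$. For a measurable kernel $K\ge0$ on $(0,1)^2$, define
\begin{equation}\label{J}
J_n(K)=\int_{(0,1)^{2n}}\int_{\RR^{nd}}F(s,\xi)F(r,\xi)\prod_{i=1}^nK(s_i,r_i)\,\mu^{\otimes n}(d\xi)\,ds\,dr .
\end{equation}
We write $J_n(\gamma_0)$ when $K(s,r)=\gamma_0(s-r)$; for $H_0=1/2$ this means setting $r=s$. The isometry $\EE[I_n(\tilde f_n)^2]=n!\|\tilde f_n\|^2_{\HH^{\otimes n}}$ and Brownian scaling give
\begin{equation}\label{iso}
\EE[u_n(t,x)^2]=\frac{t^{n(2H_0-a)}}{n!}\,J_n(\gamma_0).
\end{equation}
As in \cite{CH,LHW}, the left side is understood to be $+\infty$ when the integral diverges.

\begin{lemma}\label{L:mink}
Let $K,K_1,K_2,\dots$ be nonnegative measurable kernels, and let $c_l>0$.
\begin{enumerate}
\item[(i)] If $n$ is even and $K\le\sum_lc_lK_l$ a.e., then $J_n(K)^{1/n}\le\sum_lc_lJ_n(K_l)^{1/n}$.
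\item[(ii)] If $n$ is odd, then $J_n(K)^{1/n}\le J_{n+1}(K)^{1/(n+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F>0$, the integral \eqref{J} increases with $K$ and with $\mu$. By monotone convergence we may assume that the kernels are bounded, that in (i) $K$ equals a finite sum $\sum_l c_lK_l$, and that $\mu$ is restricted to a ball centered at $0$. Then $g(y)=\int e^{\iota\xi\cdot y}\mu(d\xi)$ is real and bounded. Let $B'$ be an independent copy of $B$. Fubini's theorem gives
\[
J_n(K)=\bE[Q(K)^n],\qquad Q(K):=\int_0^1\!\!\int_0^1K(s,r)\,g(B_{1-s}-B'_{1-r})\,ds\,dr .
\]
The real random variable $Q(K)$ is linear in $K$. So (i) is Minkowski's inequality and (ii) is H\"older's inequality.
\end{proof}

\section{Spatial integration}\label{S3}

Define the symmetric function
\[
h(s)=\Big(\int_{\RR^{nd}}F(s,\xi)^2\,\mu^{\otimes n}(d\xi)\Big)^{1/2},\qquad s\in(0,1)^n .
\]
By the Cauchy--Schwarz inequality,
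\begin{equation}\label{CS}
J_n(K)\le\int_{(0,1)^{2n}}h(s)h(r)\prod_{i=1}^nK(s_i,r_i)\,ds\,dr .
\end{equation}
Let $\cD_n$ be the set of the $2^{n-1}$ vectors $\alpha=(\varepsilon_i-\varepsilon_{i-1})_{1\le i\le n}$, where $\varepsilon_i\in\{0,1\}$ and $\varepsilon_0=\varepsilon_n=0$. By telescoping,
\begin{equation}\label{tele}
\sum_{i=1}^n\alpha_i=0,\quad\text{and every sum of consecutive $\alpha_i$ lies in }\{-1,0,1\}.
\end{equation}

\begin{lemma}\label{L:space}
Let $\beta>\max\{a/2,b\}$. Then for $s\in\bT$,
\begin{equation}\label{mono}
h(s)\le C^n\sum_{\alpha\in\cD_n}\prod_{i=1}^nw_i^{-\rho_i},\qquad
\rho_i:=\frac a2+\Big(\beta-\frac a2\Big)\alpha_i\le\beta .
\end{equation}
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be independent standard normal variables. Put $Y_1=X_1$ and $Y_i=X_i-\sqrt{w_i/w_{i-1}}\,X_{i-1}$ for $i\ge2$, and define
\[
M(\theta)=\bE\prod_{i=1}^n|Y_i|^{-\theta},\qquad
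\sigma^2=\prod_{i=1}^n\bE[Y_i^2]=\prod_{i=1}^{n-1}\Big(1+\frac{w_{i+1}}{w_i}\Big)\ge1 .
\]
By \eqref{F}, the integral $h(s)^2$ factors over the $d$ coordinates. Substituting $\eta_{ik}=X_i/\sqrt{2w_i}$ in the $k$-th factor, we find
\begin{equation}\label{hM}
h(s)^2=C^n\prod_{i=1}^nw_i^{-a}\prod_{k=1}^dM(2H_k-1).
\end{equation}

The $Y_i$ with even index are independent, and so are those with odd index. The Cauchy--Schwarz inequality between the two groups gives
\begin{equation}\label{M1}
M(\theta)\le\prod_{i=1}^n\big(\bE|Y_i|^{-2\theta}\big)^{1/2}=C^n\sigma^{-\theta},\qquad\theta<\tfrac12 .
\end{equation}
For $0\le\theta<1$ we have $\sup_y\bE|X_1-y|^{-\theta}\le1+\int_{-1}^1|z|^{-\theta}dz$. Integrating $X_n,X_{n-1},\dots,X_1$ in turn, we get $M(\theta)\le C^n$ in this range.

Now let $\frac12\le\theta<1$ and $0<\delta<1-\theta$, and put $p=2(1-\theta-\delta)\in(0,1)$. Then $\theta=p(\frac12-\delta)+(1-p)(1-\delta)$, so H\"older's inequality gives
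\begin{equation}\label{M2}
M(\theta)\le M(\tfrac12-\delta)^p\,M(1-\delta)^{1-p}\le C^n\sigma^{-p(\frac12-\delta)} .
\end{equation}
The exponent $p(\frac12-\delta)$ tends to $1-\theta$ as $\delta\to0$. We use \eqref{M1} if $H_k<3/4$ and \eqref{M2} otherwise. In both cases, for each $\epsilon>0$,
\[
M(2H_k-1)\le C^n\sigma^{4(\frac34-H_k)_+-2(1-H_k)+\epsilon}.
\]
With $\epsilon=4(\beta-b)/d$, formulas \eqref{ab} and \eqref{hM} yield
\[
h(s)\le C^n\prod_{i=1}^nw_i^{-a/2}\prod_{i=1}^{n-1}\Big(1+\frac{w_{i+1}}{w_i}\Big)^{\beta-a/2}.
\]
Bound the $i$-th factor of the last product by $C\sum_{\varepsilon_i\in\{0,1\}}(w_{i+1}/w_i)^{(\beta-a/2)\varepsilon_i}$ and multiply out. This gives \eqref{mono}.
\end{proof}

\section{Necessary conditions and sufficient conditions}\label{S4}

\subsection{Proof of Theorem \ref{T1}: Sufficiency}
For an integer $m\ge1$ and $\tau\in\{0,\frac12\}$, divide $[0,1]$ into the \emph{cells} on which $j(s):=\lfloor ms+\tau\rfloor\in\{0,\dots,m\}$ is constant. Let
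\[
K_{m,\tau}(s,r)=\1_{\{j(s)=j(r)\}} .
\]
The main estimate concerns these kernels and does not involve $H_0$.

\begin{proposition}\label{P:grid}
Suppose that
\begin{equation}\label{par}
\max\{\tfrac12,\tfrac a2,b\}<\beta<1\qquad\text{and}\qquad\kappa>\max\{a,\beta+\tfrac12\}.
\end{equation}
Then $J_n(K_{m,\tau})\le C^n(n!)^a\,m^{n(\kappa-2)}$ for all $n,m\ge1$ and $\tau\in\{0,\frac12\}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Counting permutations.}
For $\bj\in\{0,\dots,m\}^n$, let $D_\bj$ be the set of $s\in(0,1)^n$ with $j(s_i)=j_i$ for all $i$. Let $N_l$ be the number of entries of $\bj$ equal to $l$, and put $P_\bj=N_0!\cdots N_m!$.

A nondecreasing $\bj$ has $n!/P_\bj$ rearrangements. It also satisfies $\int_{D_\bj}h=P_\bj\int_{D_\bj\cap\bT}h$, because $h$ is symmetric. Hence \eqref{CS} gives
\begin{equation}\label{count}
J_n(K_{m,\tau})\le\sum_\bj\Big(\int_{D_\bj}h\Big)^2
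=n!\sum_{j_1\le\dots\le j_n}P_\bj\Big(\int_{D_\bj\cap\bT}h\Big)^2 .
\end{equation}
By Lemma \ref{L:space} and $|\cD_n|\le2^n$, it suffices to show that, uniformly in $\alpha\in\cD_n$,
\begin{equation}\label{goal}
\sum_{j_1\le\dots\le j_n}P_\bj V_\bj^2\le C^n(n!)^{a-1}m^{n(\kappa-2)},\qquad
V_\bj:=\int_{D_\bj\cap\bT}\prod_{i=1}^nw_i^{-\rho_i}\,ds .
\end{equation}

\smallskip\noindent
\textbf{Step 2: Integrating inside the cells.}
Fix a nondecreasing $\bj$. Put $j_{n+1}=j(1)=m$ and $\ell_i=j_{i+1}-j_i$. We take $v_i=mw_i$ as integration variables in $V_\bj$. Since $\sum_i\rho_i=na/2$, this produces the factor $m^{n(a/2-1)}$.

Consider a cell that holds $N\ge1$ of the points, say $s_p,\dots,s_{p+N-1}$. We keep only the following constraints on its $N$ positive variables:
\[
v_p+\dots+v_{p+N-2}<1,\qquad |v_{p+N-1}-\ell_{p+N-1}|<1 .
\]
The enlarged integral factors over the occupied cells.

By \eqref{tele}, the sum of $1-\rho_i$ over $p\le i\le p+N-2$ is within $2$ of $N(1-a/2)$. So by Lemma \ref{A1} the first $N-1$ variables contribute at most $C^N(N!)^{a/2-1}$. The last variable, with $i=p+N-1$, contributes at most $C(1+\ell_i)^{-\rho_i}$, since $\rho_i\le\beta<1$. The other indices of the cell have $\ell_i=0$. Multiplying over the cells and squaring, we obtain
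\begin{equation}\label{cell}
P_\bj V_\bj^2\le C^n\,m^{n(a-2)}\,P_\bj^{\,a-1}\prod_{i=1}^n(1+\ell_i)^{-2\rho_i}.
\end{equation}

\smallskip\noindent
\textbf{Step 3: Summing over the cells.}
Let $q=\min\{m,n\}$ and $\nu=\kappa-a$. By \eqref{par} we have $\kappa>1$ and $\nu>\max\{0,1-a\}$. At most $2q$ cells are occupied, so the multinomial coefficient $n!/P_\bj$ lies between $1$ and $(2q)^n$. Therefore
\begin{equation}\label{multi}
P_\bj^{\,a-1}=(n!)^{a-1}(n!/P_\bj)^{1-a}\le(n!)^{a-1}(2q)^{n\nu}.
\end{equation}

Next put $\lambda=q/m\le1$ and $\nu_i=(1-\alpha_i)\nu\ge0$, so that $\sum_i\nu_i=n\nu$. For $\alpha_i=1,0,-1$, the number $2\rho_i+\nu_i$ equals
\[
2\beta,\qquad\kappa,\qquad2(\kappa-\beta),
\]
respectively. All three exceed $1$ by \eqref{par}. The vector $(\ell_i)$ determines $\bj$, and $\lambda\sum_i\ell_i\le\lambda m\le n$. So Lemma \ref{A2} gives
\begin{equation}\label{sum}
\sum_{j_1\le\dots\le j_n}\prod_{i=1}^n(1+\ell_i)^{-2\rho_i}
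\le e^n\prod_{i=1}^n\sum_{\ell\ge0}e^{-\lambda\ell}(1+\ell)^{-2\rho_i}
\le C^n(m/q)^{n\nu}.
\end{equation}
When we combine \eqref{cell}, \eqref{multi} and \eqref{sum}, the powers of $q$ cancel and \eqref{goal} follows.
\end{proof}

Assume now \eqref{cond}. In view of \eqref{iso}, we have to prove that $J_n(\gamma_0)\le C^n(n!)^a$.

\smallskip\noindent
\textbf{The case $H_0>1/2$.}
Each of $\frac12$, $\frac a2$ and $b$ is smaller than $\min\{1,2H_0-\frac12\}$; for $\frac a2$ this follows from $\frac a2<H_0$. Since also $a<2H_0$, we can choose $\beta$ and $\kappa$ satisfying \eqref{par} with $\kappa<2H_0$.

Two points at distance at most $1/(2m)$ share a cell for at least one of the two values of $\tau$. Given $s\neq r$ with $|s-r|\le\frac12$, apply this to the power of two $m$ for which $\frac1{4m}<|s-r|\le\frac1{2m}$. For $|s-r|>\frac12$, use that $K_{1,0}=1$ on $(0,1)^2$. In either case,
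\[
\gamma_0(s-r)\le4\sum_{m=1,2,4,\dots}m^{2-2H_0}\big(K_{m,0}+K_{m,1/2}\big)(s,r).
\]
For even $n$, Lemma \ref{L:mink}(i) and Proposition \ref{P:grid} now give
\[
J_n(\gamma_0)^{1/n}\le Cn^a\sum_{m=1,2,4,\dots}m^{\kappa-2H_0}\le Cn^a .
\]
Lemma \ref{L:mink}(ii) extends this bound to odd $n$. As $n^n\le e^nn!$, we obtain $J_n(\gamma_0)\le C^n(n!)^a$.

\smallskip\noindent
\textbf{The case $H_0=1/2$.}
Here \eqref{cond} says that $a<1$ and $b<\frac12$, so Lemma \ref{L:space} applies with some $\beta<\frac12$. The numbers $1-2\rho_i$ are then positive and sum to $n(1-a)$. By Lemma \ref{A1},
\[
J_n(\gamma_0)=n!\int_\bT h^2\le C^n\,n!\max_{\alpha\in\cD_n}\int_\bT\prod_{i=1}^nw_i^{-2\rho_i}\,ds\le C^n(n!)^a .
\]
This proves \eqref{upper}, and with it the sufficiency of \eqref{cond}.\qed

\subsection{Proof of Theorem \ref{T1}: Necessity}
We only use that $J_1(\gamma_0)$ and $J_2(\gamma_0)$ are finite.

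\smallskip\noindent
\textbf{The necessity of \eqref{cb}.}
Reversing time and using the homogeneity of $\mu$, we have
\[
J_1(\gamma_0)=c\int_0^1\!\!\int_0^1(s+r)^{-a}\gamma_0(s-r)\,ds\,dr .
\]
For $H_0>\frac12$ the integrand is homogeneous of degree $2H_0-2-a$, so integrability at the origin requires $a<2H_0$. For $H_0=\frac12$ the integral is $c\int_0^1s^{-a}ds$, with the same conclusion.

\smallskip\noindent
\textbf{The necessity of \eqref{ca} and \eqref{cc}.}
Let $n=2$ and $s,r\in\bT$, and suppose that $v=s_2-s_1$ and $v'=r_2-r_1$ are less than $\frac14$. Put $L_k=(v+v')^{-1/2}$ if $H_k<\frac34$, and $L_k=1$ otherwise. Restrict the frequencies to
\[
\eta_{1k}\in[L_k,2L_k],\qquad\eta_{2k}\in[-1,0],\qquad 1\le k\le d .
\]
On this set $F(s,\xi)F(r,\xi)\ge c$ by \eqref{F}, and both $|\xi_{1k}|$ and $|\xi_{2k}|$ lie in $[L_k,3L_k]$. Hence
\[
\int_{\RR^{2d}}F(s,\xi)F(r,\xi)\,\mu^{\otimes2}(d\xi)\ge c\prod_{k=1}^dL_k^{3-4H_k}=c\,(v+v')^{-2b}.
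\]

If $H_0=\frac12$, this gives $J_2(\gamma_0)\ge c\int_0^{1/4}v^{-2b}dv$. So $b<\frac12$, which is \eqref{cc} and implies \eqref{ca}.

If $H_0>\frac12$, restrict $s_1$ and $z=r_1-s_1$ to $(0,\frac14)$ as well. Both $|s_1-r_1|$ and $|s_2-r_2|$ are at most $v+v'+z$, so
\[
J_2(\gamma_0)\ge c\int_{(0,1/4)^3}(v+v')^{-2b}(v+v'+z)^{4H_0-4}\,dv\,dv'\,dz .
\]
The second factor is at least $1$, so finiteness forces $2b<2$, which is \eqref{ca}. The integrand is homogeneous of degree $4H_0-4-2b$, and this degree must exceed $-3$. That is \eqref{cc}.\qed

\begin{remark}\label{R:gap}
The argument for the necessity of \eqref{cd} in \cite[Section 4.3]{LHW} starts from a lower bound for the second chaos whose integrand contains the factor $(2t-s_1-r_1)^{2b-a}$. This factor is dropped on the region $s_1<r_1<t/2<s_2<r_2$, where it is bounded below. After a change of variables, however, the integral is taken over a box that reaches the point $s_1=r_1=s_2=r_2=t$, which lies away from that region. The divergence leading to \eqref{cd} occurs at this point. If \eqref{cb} holds and \eqref{cd} fails, then $2b>a$, so the dropped factor vanishes there.
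\end{remark}

\section{Convergence of the It\^o--Wiener chaos expansion}\label{S5}

The convergence statements of Theorem \ref{T2} follow directly from \eqref{upper}. For the divergence statements we need a matching lower bound.

\begin{lemma}\label{L:lower}
For all $n\ge1$, we have $\EE[u_n(t,x)^2]\ge c^n(n!)^{a-1}t^{n(2H_0-a)}$.
\end{lemma}

\begin{proof}
Let $\Phi(\xi)=\int_{(0,1)^n}F(s,\xi)\,ds$. Then $J_n(\gamma_0)\ge c^n\int\Phi^2\,d\mu^{\otimes n}$. For $H_0>\frac12$ this holds because $\gamma_0\ge c$ on $[-1,1]$, and for $H_0=\frac12$ it is the Cauchy--Schwarz inequality.

Let $\Lambda=[-\sqrt n,\sqrt n]^d$, so that $\mu(\Lambda)=cn^a$. Let $S\subset(2\Lambda)^n$ be the set of $\xi$ whose partial sums $\eta_1,\dots,\eta_n$ all lie in $\Lambda$. For $\eta\in\Lambda$, the translate $\Lambda-\eta$ contains the part of $\Lambda$ in some orthant. Integrating $\xi_n,\dots,\xi_1$ in turn, we get $\mu^{\otimes n}(S)\ge(2^{-d}\mu(\Lambda))^n$.

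On $\bT\times S$ we have $F\ge e^{-dn/2}$ by \eqref{F}. Since $\bT$ has volume $1/n!$, symmetry gives
\[
\int_{(2\Lambda)^n}\Phi\,d\mu^{\otimes n}=n!\int_{(2\Lambda)^n}\int_\bT F\,ds\,d\mu^{\otimes n}\ge e^{-dn/2}\mu^{\otimes n}(S)\ge c^nn^{an}.
\]
By the Cauchy--Schwarz inequality, $\int\Phi^2d\mu^{\otimes n}\ge c^nn^{2an}/\mu(2\Lambda)^n\ge c^n(n!)^a$. The lemma now follows from \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If \eqref{cond} fails, then $\sum_n\EE[u_n(t,x)^2]$ has an infinite term for every $t>0$. If \eqref{cond} holds, then \eqref{upper} and Lemma \ref{L:lower} give
\[
c\,n^{a-1}t^{2H_0-a}\le\big(\EE[u_n(t,x)^2]\big)^{1/n}\le C\,n^{a-1}t^{2H_0-a}.
\]
By the root test, the sum is finite for all $t$ if $a<1$, and for no $t>0$ if $a>1$. If $a=1$ it is finite for small $t$ and infinite for large $t$.

Finally, $a<1$ implies \eqref{cb}, and it implies \eqref{ca} because $b\le a$. Thus \eqref{cond} together with $a<1$ is equivalent to \eqref{solv}.
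\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
For $d=1$ the first inequality in \eqref{solv} always holds. If $H_1<3/4$, the second reads $2H_0+H_1>5/4$. If $H_1\ge3/4$, both it and $2H_0+H_1>5/4$ hold automatically.
\end{proof}

\appendix
\section{Two elementary lemmas}

\begin{lemma}\label{A1}
Fix $z>0$ and a finite set $E\subset(0,\infty)$. Let $N\ge1$ and $0\le p\le N$, and let $x_1,\dots,x_p\in E$ satisfy $|x_1+\dots+x_p-Nz|\le2$. Then
\[
\int_{\{v_i>0,\ v_1+\dots+v_p<1\}}\prod_{i=1}^pv_i^{x_i-1}\,dv\le C^N(N!)^{-z},
\]
where $C$ depends only on $z$ and $E$. For $p=0$ the integral is read as $1$.
\end{lemma}

\begin{proof}
Dirichlet's formula evaluates the integral as $\prod_i\Gamma(x_i)/\Gamma(1+\sum_ix_i)$. The numerator is at most $C^N$. By Stirling's formula, the denominator is at least $c^N(N!)^z$.
\end{proof}

\begin{lemma}\label{A2}
If $\nu\ge0$ and $\varrho+\nu>1$, then $\sum_{\ell\ge0}e^{-\lambda\ell}(1+\ell)^{-\varrho}\le C\lambda^{-\nu}$ for all $0<\lambda\le1$, where $C$ depends only on $\varrho$ and $\nu$.
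\end{lemma}

\begin{proof}
The function $y^\nu e^{-y}$ is bounded on $(0,\infty)$. Taking $y=\lambda(1+\ell)$ gives $e^{-\lambda\ell}\le C\lambda^{-\nu}(1+\ell)^{-\nu}$, and $\sum_\ell(1+\ell)^{-\varrho-\nu}$ converges.
\end{proof}

\end{document}
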